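\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\pred}{pred}
\newcommand{\OPT}{\mathrm{OPT}}
\def\defn#1{\textit{\textbf{\boldmath #1}}}

\title{The Shortest Watchman Route of a Simple Polygon,\\ to Any Precision in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{watchman route} of a polygon is a closed curve from which every point of the polygon can be seen. The best published bound for finding a shortest one in a simple $n$-vertex polygon is $O(n^4)$, or $O(n^3)$ if a starting point on the boundary is given. For polygons with integer coordinates bounded by $M$, we find a route whose length is within $\varepsilon$ of the optimum in $O(n\log^5(nM/\varepsilon))$ time. With a given starting point we find an exactly shortest route in $O(n^{3/2}\log^3(nM))$ time. Both algorithms are deterministic and run on the real RAM.

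The algorithms apply to any family of half-polygons that a closed curve must visit. They rest on an angle-doubling argument, which shows that each chord takes part in only logarithmically many relevant crossings with later chords.
\end{abstract}

\section{Introduction}

A guard who is responsible for a polygon can work in one of two ways. The guard can wait at a post and walk only when an alarm goes off, in which case the best post is the \emph{visibility center} of Lubiw and Naredla~\cite{LN}. Or the guard can patrol a closed curve from which everything is seen. Such a curve is a \defn{watchman route}, and the goal is to make it as short as possible. The route is \defn{anchored} if it must pass through a given boundary point, and \defn{floating} otherwise.

The two problems have the same constraints. In both, a geodesically convex set must meet a linear number of half-polygons. The visibility center minimizes the radius of this set, and the watchman route minimizes its perimeter. Yet the visibility center can be found in $O(n\log n)$ time~\cite{LN}, while the best published bound for the watchman route is $O(n^4)$. We show that the watchman route, too, can be found in near-linear time, to any precision that is specified by polylogarithmically many bits.

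Chin and Ntafos~\cite{CN88} introduced watchman routes and solved the problem for simple rectilinear polygons. They later gave an algorithm for anchored routes in all simple polygons~\cite{CN91}. Hammar and Nilsson~\cite{HN} found an error in the time analysis of this and of several later algorithms, and an $O(n^4)$ bound was restored by Tan, Hirata and Inagaki~\cite{THI}. For floating routes, Carlsson, Jonsson and Nilsson~\cite{CJN} obtained $O(n^6)$ and Tan~\cite{T01} obtained $O(n^5)$. Dror, Efrat, Lubiw and Mitchell~\cite{DELM} treated both versions as problems of touring a sequence of polygons, and reached $O(n^3\log n)$ for anchored routes and $O(n^4\log n)$ for floating routes. Tan and Jiang~\cite{TJ} removed the logarithms. We know of no published improvement of the exponents since 2003.

Faster algorithms give constant factors. In linear time, Tan approximates the anchored route within $\sqrt2$~\cite{T04} and the floating route within $2$~\cite{T07}. Touring convex sets in the absence of obstacles is a convex program~\cite{PM}, but that formulation does not keep the route inside a polygon.

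\paragraph*{Our Results}
Let $P$ be a simple polygon with $n$ vertices. As in~\cite{LN}, the set $U$ to be seen is either a set of $m$ points of $P$ or all of $P$; in the second case put $m=0$. We assume that the vertices and the $m$ points have integer coordinates in $[-M,M]$, and that no three of them are collinear. As is usual for Euclidean shortest paths, we count operations on a real RAM with square roots. We write $\OPT$ for the optimal length, and take $0<\varepsilon<1$.

\begin{theorem}\label{thm:watchman}
There are deterministic algorithms that find
\begin{enumerate}
\item[(a)] a floating watchman route for $U$ of length at most $\OPT+\varepsilon$, in time $O\big((n+m)\log^5\frac{(n+m)M}{\varepsilon}\big)$;
\item[(b)] an exactly shortest anchored watchman route for $U$, in time $O(n^{3/2}\log^3(nM)+m\log(n+m))$.
\end{enumerate}
\end{theorem}

The earlier exact algorithms allow arbitrary real coordinates, whereas our bounds depend on $\log M$. Note also that (a) does not produce the exact floating optimum.

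Theorem~\ref{thm:watchman} follows from a result that does not mention visibility. A \defn{tour} of a family of half-polygons is a closed curve in $P$ that meets each of them, in any order.

\begin{theorem}\label{thm:tour}
Let $\mathcal H$ be a family of $k$ half-polygons of $P$, each bounded by a chord on a line through two integer points of $[-M,M]^2$. We can find
\begin{enumerate}
\item[(a)] a tour of $\mathcal H$ of length at most $\OPT+\varepsilon$, in time $O\big((n+k)\log^5\frac{(n+k)M}{\varepsilon}\big)$;
\item[(b)] a shortest tour of $\mathcal H$ through a given boundary point, in time $O((n+k)^{3/2}\log^3((n+k)M))$.
\end{enumerate}
\end{theorem}

Like Dror et al., we process the half-polygons in order. For each chord we record the cost of reaching each of its points after visiting the earlier half-polygons. Two difficulties arise.

First, the chords can cross in $\Theta(k^2)$ points, and a shortest path can turn at any of them. We discard the part of each chord from which the path would head away from a later half-polygon. Among the crossings that survive on a fixed chord, a certain angle doubles from each to the next, so few survive. This is the main new idea.

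Second, each cost function may contain a copy of a large part of an earlier one, so the number of pieces can grow very quickly. We store the functions in trees that share their common parts, and pay only for the logarithm of the number of pieces. We then bound this logarithm using the arithmetic of the chord directions.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:watchman} to Theorem~\ref{thm:tour} and fixes the order of the visits. Section~\ref{sec:tour} proves Theorem~\ref{thm:tour}.

\section{Preliminaries}\label{sec:prelim}

We direct the boundary $\partial P$ counterclockwise. A \defn{chord} is a segment whose endpoints are on $\partial P$ and whose other points are interior to $P$. A directed chord $pq$ defines the closed \defn{half-polygon} $H$ on its right, which contains the boundary arc from $p$ to $q$. The closed half-polygon on its left is $\overline H$.

We write $\pi(x,y)$ for the shortest path from $x$ to $y$ in $P$, and $d(x,y)$ for its length. A set is \defn{geodesically convex} if it contains the shortest path between any two of its points. A function is geodesically convex if it is convex along every shortest path. We use four standard facts.

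\begin{enumerate}
\item[(G1)] The path $\pi(x,y)$ is unique, bends only at reflex vertices, and lies in the convex hull of any path in $P$ from $x$ to $y$. Half-polygons and their complements are geodesically convex.
\item[(G2)] If $x(\tau)$ and $y(\tau)$ traverse two shortest paths at constant speeds, then $d(x(\tau),y(\tau))$ is convex in $\tau$. The nearest point of a closed geodesically convex set is unique and depends continuously on the query point. Both statements hold because $P$ is a CAT(0) space~\cite[Chapter II.2]{BH}.
\item[(G3)] After $O(n)$ preprocessing, $d(x,y)$ and a search tree over the edges of $\pi(x,y)$ can be obtained in $O(\log n)$ time. Any vertex of the path, with its distance from $x$, is then accessible in $O(\log n)$ time~\cite{GH,H91}.
\item[(G4)] The geodesic convex hull of $k$ points can be found in $O((n+k)\log(n+k))$ time. Its boundary is a closed walk that is no longer than any closed curve in $P$ through the points~\cite{Tou}.
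\end{enumerate}

Identify $\partial P$ with $\mathbb R/\mathbb Z$. Suppose that none of the half-polygons $H_1,\dots,H_k$ contains another. Then they can be numbered so that their chords $h_j=p_jq_j$ satisfy
\[
p_1<\dots<p_k<p_1+1,\qquad q_1<\dots<q_k<q_1+1,\qquad p_j<q_j<p_j+1 .
\]
We call such a family \defn{sorted}. Let $e_j$ be the unit vector from $p_j$ to $q_j$. On $h_j$, \defn{ahead} means closer to $q_j$ and \defn{behind} means closer to $p_j$.

\begin{observation}\label{obs:cross}
In a sorted family, chords $h_i$ and $h_j$ with $i<j$ cross in exactly two cases.
\begin{enumerate}
\item[(A)] $p_j<q_i$ and $q_j<p_i+1$. Then $H_j\cap h_i$ runs from the crossing to $q_i$, and the counterclockwise angle $\alpha_{ij}$ from $e_i$ to $e_j$ is in $(0,\pi)$. We write $i\to j$.
\item[(B)] $q_i<p_j$ and $p_i+1<q_j$. Then $H_j\cap h_i$ runs from $p_i$ to the crossing, and $\alpha_{ij}\in(\pi,2\pi)$.
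\end{enumerate}
Let $i<j<l$. If $i\to l$, then $i\to j$ and $j\to l$. If $(i,j)$ and $(i,l)$ both have type (B), then $j\to l$. In both situations $\alpha_{il}=\alpha_{ij}+\alpha_{jl}$.
\end{observation}
\begin{proof}
Two chords cross exactly when their endpoints alternate on $\partial P$, and (A) and (B) are the two ways to alternate. In (A), $h_j$ passes from the right of $h_i$ to its left, and in (B) from left to right. The implications follow from the inequalities that define a sorted family. The last identity holds modulo $2\pi$, and the ranges of the three angles force equality.
\end{proof}

\section{Reducing the Watchman Route to an Ordered Tour of Half-Polygons}\label{sec:reduction}

Each component of the set of points hidden from a point $u$ is cut off by a chord that extends the line of sight from $u$ past a reflex vertex $r$. Let $H(u,r)$ be the half-polygon on the side of $u$. A closed curve fails to see $u$ exactly when it lies in one hidden component, that is, when it misses some $H(u,r)$. So the watchman routes for $U$ are the tours of the half-polygons $H(u,r)$ with $u\in U$. A half-polygon that contains another can be ignored.

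\begin{proposition}[{Ke and O'Rourke~\cite{KO}; see \cite[Section 3]{LN}}]\label{prop:essential}
At each reflex vertex $r$, at most two of the half-polygons $H(u,r)$, $u\in U$, are minimal under inclusion. All of these can be found in $O((n+m)\log(n+m))$ time. If $U=P$, their chords extend the edges at $r$.
\end{proposition}

Each of these $O(n)$ chords lies on a line through two input points. Thus Theorem~\ref{thm:tour} implies Theorem~\ref{thm:watchman}.

Now consider Theorem~\ref{thm:tour}. If an anchor $s$ is given, discard the half-polygons that contain it. In $O(k\log k)$ time discard the non-minimal half-polygons and sort the rest, starting from $s$ if it is given. The next lemma is classical for watchman routes~\cite{CN91,CJN}. We include a proof because our half-polygons are arbitrary.

\begin{lemma}\label{lem:order}
For every tour of a sorted family there are points $y_j\in H_j$ such that $d(y_1,y_2)+\dots+d(y_{k-1},y_k)+d(y_k,y_1)$ is at most the length of the tour. For a tour through the anchor $s$, the same holds with $s$ inserted between $y_k$ and $y_1$.
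\end{lemma}
\begin{proof}
Pick a point of the tour in each $H_j$. Let $K$ be the geodesic convex hull of these points and the anchor, if there is one. For $w\in\partial P$ let $\nu(w)$ be the nearest point of $K$. Two paths $\pi(w,\nu(w))$ that meet have the same endpoint in $K$. Hence $\nu$ maps boundary points in cyclic order to points in weak cyclic order on the boundary walk of $K$. Also $\nu(s)=s$. By (G4), it suffices to choose points in weak cyclic order from the closed sets
\[
J_j=\{w\in[p_j,q_j]:\nu(w)\in H_j\}.
\]

We first show that $J_j\neq\emptyset$. Let $y\in K\cap H_j$ be farthest from $\overline H_j$. Extend the shortest path from $\overline H_j$ to $y$ straight on until it reaches $\partial P$ at $w$. (If $y\in\partial P$ take $w=y$. Otherwise, if $y\in h_j$, leave $h_j$ perpendicularly.) The function $d(\cdot,\overline H_j)$ is convex and 1-Lipschitz, so $d(w,\overline H_j)=d(w,y)+d(y,\overline H_j)$. Every $z\in K$ therefore has $d(w,z)\ge d(w,\overline H_j)-d(z,\overline H_j)\ge d(w,y)$. Thus $\nu(w)=y$ and $w\in J_j$.

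Extend the indices periodically, with $J_{j+k}=J_j+1$. Put $w_j=\min J_j$ and $w^*_j=\max_{i\le j}w_i$. The points $w^*_j$ are in weak cyclic order, and we claim that $w^*_j\in J_j$. Suppose $w^*_j=w_i>w_j$. Then $p_i<p_j\le w_j<w_i\le q_i<q_j$, and the minimality of $w_i$ gives $\nu(w_j)\in H_j\setminus H_i$. If $\nu(w_i)\notin H_j$, then $\pi(w_i,\nu(w_i))$ stays in $H_i$ and crosses $h_j$. It therefore separates $w_j$ from $H_j\setminus H_i$ within $H_j$, and so it meets $\pi(w_j,\nu(w_j))$. This gives $\nu(w_i)=\nu(w_j)\in H_j$, a contradiction. Hence $w_i\in J_j$.
\end{proof}

Conversely, given points $y_j\in H_j$, take the geodesic convex hull of these points and the anchor, if any. Its boundary passes through the anchor. It meets every $H_j$, because $P\setminus H_j$ is geodesically convex. By (G4), it remains only to find the points $y_j$.

\section{The Shortest Tour of Half-Polygons}\label{sec:tour}

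Throughout this section $H_1,\dots,H_k$ is a sorted family. Our main tool is a \defn{path oracle}. Given $s,t\in P$, it returns points $y_j\in H_j$ that minimize $d(s,y_1)+d(y_1,y_2)+\dots+d(y_k,t)$.

\begin{lemma}\label{lem:oracle}
There is an exact path oracle with run-time
\begin{enumerate}
\item[(a)] $O(n+k\log^3((n+k)N))$, if all chord directions are multiples of $\pi/N$ for an integer $N$;
\item[(b)] $O(n+k^{3/2}\log^3((n+k)M))$, if every chord is parallel to an integer vector in $[-2M,2M]^2$.
\end{enumerate}
\end{lemma}

Part (b), with $t=s$, proves Theorem~\ref{thm:tour}(b). The section is organized as follows.

\medskip
\noindent\textbf{\S~\ref{sec:oracle} An Exact Path Oracle}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Cut each chord into fragments, on each of which the cost depends on one earlier chord.
\item Show that only a \emph{live} part of each chord is needed.
\item Show that the live parts have few fragments in total.
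\item Transfer a cost function to a fragment with a constant number of tree operations.
\item Sweep each chord until its live part ends.
\item Bound the sizes of the trees.
\end{enumerate}
\noindent\textbf{\S~\ref{sec:floating} Finding a Floating Tour}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Round the chord directions so that Lemma~\ref{lem:oracle}(a) applies.
\item Find a good starting point with polylogarithmically many oracle calls.
\end{enumerate}

\subsection{An Exact Path Oracle}\label{sec:oracle}

\subsubsection{Cost Functions and Fragments}

For $y\in P$ define
\[
f_0(y)=d(s,y),\qquad f_j(y)=\min_{x\in H_j}\big(f_{j-1}(x)+d(x,y)\big).
\]
We want $f_k(t)$. Each $f_j$ is 1-Lipschitz with respect to $d$, so $f_j=f_{j-1}$ on $H_j$. By (G2) and induction, each $f_j$ is geodesically convex. Let $g_j$ be the restriction of $f_j$ to $h_j$. It is a convex function of one variable.

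The \defn{predecessor} of $y\in h_j$ is the largest $i<j$ with $y\notin H_i$, or $0$ if there is none. We denote it by $\pred(y)$. We treat $s$ as a chord $h_0=\{s\}$ with $g_0=0$, and $t$ as a chord $h_{k+1}=\{t\}$ with $g_{k+1}(t)=f_k(t)$. If $i=\pred(y)$, then $g_j(y)=f_i(y)$. If also $i\ge1$, every path from $H_i$ to $y$ meets $h_i$. Hence
\begin{equation}\label{eq:rec}
g_j(y)=\min_{x\in h_i}\big(g_i(x)+d(x,y)\big),\qquad i=\pred(y).
\end{equation}

The points of $h_j$ with a given predecessor form an interval, by (G1). If it has positive length, its closure is a \defn{fragment}. By continuity, \eqref{eq:rec} holds with the same $i$ on the whole fragment. A common endpoint of two fragments is a \defn{junction}. There can be $\Theta(k^2)$ junctions.

\subsubsection{Live and Dead Points}

For $y\in h_j\setminus\{q_j\}$, define $\beta_j(y)\in[0,\pi]$ so that $\cos\beta_j(y)$ is the one-sided derivative of $g_j$ at $y$ in direction $e_j$. Where $g_j$ is differentiable, $\beta_j(y)$ is the angle at which an optimal path leaves $h_j$ at $y$. By convexity, $\beta_j$ does not decrease as $y$ moves toward $p_j$.

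A point $y\in h_j$ is \defn{dead} if there is an index $l$, called a \defn{witness}, with
\[
j\to l,\qquad y\notin H_l,\qquad \beta_j(y)>\alpha_{jl}.
\]
Informally, a path that leaves from $y$ is outside $H_l$ and is heading away from it. All other points, including $t$, are \defn{live}.

For a fixed $l$, the points with witness $l$ form a relatively open interval that is empty or contains $p_j$. It avoids a neighbourhood of $q_j$, since $j\to l$. So the live points of $h_j$ form a closed segment $\lambda_jq_j$ of positive length. Moreover, a single index is a witness for all points behind $\lambda_j$.

\begin{lemma}\label{lem:live}
Let $y\in h_j$ be live, where $j\le k+1$, and let $i=\pred(y)\ge1$. Then every minimizer $x$ in~\eqref{eq:rec} is live.
\end{lemma}
\begin{proof}
Suppose $x$ is dead with witness $l$. The path $\pi(x,y)$ lies in $\overline H_i$.

\begin{claim}\label{claim:away}
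If $i<a\le l$ and $\pi(x,y)$ meets $H_a$, then $x\in H_a$.
\end{claim}
\begin{proof}
We have $i\to a$. Let $c$ be the crossing of $h_i$ and $h_a$. If $x\notin H_a$, then $c$ is ahead of $x$, and the path meets $h_a$ at a point $z$ between $c$ and $q_a$. By (G1), $\pi(x,z)$ lies in the triangle $xcz$, whose exterior angle at $c$ is $\alpha_{ia}$. So it leaves $x$ at an angle $\beta\le\alpha_{ia}\le\alpha_{il}<\beta_i(x)$ to $e_i$. Moving $x$ toward $c$ changes $g_i(x)+d(x,z)$ at the rate $\cos\beta_i(x)-\cos\beta<0$. This contradicts the optimality of $x$.
\end{proof}

Since $x\notin H_l$, the path avoids $H_l$. In particular $y\notin H_l$. As $i=\pred(y)$, this forces $j<l$. Thus $y\neq t$, and $i\to j\to l$. The claim also shows that $x$, like $y$, lies in $H_{i+1}\cap\dots\cap H_j$.

The path therefore lies in $H_j\cap\overline H_i$. This set meets $\partial P$ only in the arc $[q_i,q_j]$, which is contained in $H_l$. So the path avoids $\partial P$ and is a straight segment. Let $\beta$ be its angle to $e_i$. Optimality of $x$ gives $\beta\ge\beta_i(x)>\alpha_{il}$. The angle of the segment to $e_j$ is then $\beta-\alpha_{ij}>\alpha_{jl}$.

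All of $H_{i+1},\dots,H_j$ can be visited at $x$. Hence $g_j(y')\le g_i(x)+|xy'|$ for all $y'\in h_j$ near $y$, with equality at $y$. A convex function that is touched from above by a smooth function has the same derivative there. So $\beta_j(y)=\beta-\alpha_{ij}>\alpha_{jl}$, and $y$ is dead with witness $l$, a contradiction.
\end{proof}

\subsubsection{Counting the Relevant Junctions}

A junction on $h_j$ is \defn{relevant} if it is strictly ahead of $\lambda_j$. Let $\alpha\in(0,1]$ be a lower bound on the angle between the lines of any two crossing chords.

\begin{lemma}\label{lem:count}
There are $O(k\log(\pi/\alpha))$ relevant junctions.
\end{lemma}
\begin{proof}
Charge a junction $c\in h_j$ to the larger predecessor $i$ of its two fragments. One of the fragments lies in $H_i$ and the interior of the other avoids $H_i$, so $h_i$ crosses $h_j$ at $c$. Both fragments lie in $H_{i+1}\cap\dots\cap H_j$. We show that $O(\log(\pi/\alpha))$ relevant junctions are charged to each $i$.

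Say that a vector $u$ \emph{supports} a function $g$ at $c$ if $g(y)\ge g(c)+\langle u,y-c\rangle$ throughout the domain of $g$.

\begin{claim}\label{claim:support}
Some unit vector $u$, pointing left of $h_i$ or parallel to it, supports both $g_i$ and $g_j$ at $c$.
\end{claim}
\begin{proof}
On a small disk around $c$, the function $f_i$ is convex and 1-Lipschitz, and both $g_i$ and $g_j$ agree with it. Take $y\in h_j\setminus H_i$ in this disk. Let $x$ be a minimizer in~\eqref{eq:rec}, and let $u_y$ be the direction of the last edge of $\pi(x,y)$. The function $f_i$ decreases at unit rate from $y$ in direction $-u_y$, so $u_y$ is its only subgradient at $y$. The path lies in the triangle $xcy$, so $u_y$ does not point right of $h_i$. Let $u$ be a limit point of $u_y$ as $y\to c$. It supports $f_i$ at $c$ on the disk. By convexity it supports $g_i$ and $g_j$ on their whole chords.
\end{proof}

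Fix $i$ and one of the crossing types (A) and (B). Let $c_1,\dots,c_R$ be the relevant junctions of this type that are charged to $i$. They lie on chords with indices $j_1<\dots<j_R$. Put $a_r=\alpha_{ij_r}$. By Observation~\ref{obs:cross}, $j_r\to j_{r+1}$, and the angle between these two chords is $a_{r+1}-a_r\ge\alpha$. Let $u_r$ be the vector of Claim~\ref{claim:support} at $c_r$, and let $\psi_r\in[0,\pi]$ be its angle to $e_i$.

Both fragments at $c_{r+1}$ lie in $H_{j_r}$, and the chords $h_{j_r}$ and $h_{j_{r+1}}$ cross. So $c_{r+1}$ is interior to $H_{j_r}$. The segments $H_{j_r}\cap h_i$ and $H_{j_{r+1}}\cap h_i$ start at the same end of $h_i$, and they stop at $c_r$ and $c_{r+1}$, respectively. The second is therefore strictly shorter, and $c_r\notin H_{j_{r+1}}$.

Take a point $y\in h_{j_r}$ slightly behind $c_r$. It is live and is not in $H_{j_{r+1}}$, so $\beta_{j_r}(y)\le a_{r+1}-a_r$. By convexity, $\cos\beta_{j_r}(y)\le\langle u_r,e_{j_r}\rangle$. Hence
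\begin{equation}\label{eq:gap}
\angle(u_r,e_{j_r})\le a_{r+1}-a_r\qquad(1\le r<R).
\end{equation}

\emph{Type (A).} The left side of~\eqref{eq:gap} is $|a_r-\psi_r|$. Taking $r=1$ gives $\psi_1\le a_2$. The points $c_r$ move toward $q_i$, and $\cos\psi_r$ is a supporting slope of the convex function $g_i$ at $c_r$. Thus $\psi_r\le\psi_1\le a_2$ for all $r$. For $r\ge2$, inequality~\eqref{eq:gap} now gives $a_r-a_2\le a_{r+1}-a_r$, that is,
\[
a_{r+1}-a_2\ge2(a_r-a_2).
\]
Since $a_3-a_2\ge\alpha$ and $a_R<\pi$, we get $R\le3+\log_2(\pi/\alpha)$.

\emph{Type (B).} Here $\pi<a_r<2\pi$, so the left side of~\eqref{eq:gap} is at least $\min(a_r-\pi,\,2\pi-a_r)$. The right side is less than $2\pi-a_r$. Hence $a_r-\pi\le a_{r+1}-a_r$, and $a_r-\pi$ at least doubles at each step. Since $a_1-\pi\ge\alpha$, we get $R\le1+\log_2(\pi/\alpha)$.
\end{proof}

\subsubsection{Storing and Transferring Cost Functions}

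Let $g$ be a convex 1-Lipschitz function on a segment $\sigma$ of a chord $h$. A \defn{beam} is a triple $(z,\omega,\Theta)$, where $z$ is a point of the plane called the \emph{apex}, $\omega$ is a number, and $\Theta$ is an arc of directions of positive length. A \defn{list} for $g$ is a counterclockwise sequence of beams with two properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The arcs partition the open half-circle of directions that point left of $h$.
\item For each beam and each $u\in\Theta$, the vector $u$ supports $g$ at a unique point $x(u)\in\sigma$. This point lies on the half-line from $z$ in direction $u$, and $g(x(u))=\omega+|z\,x(u)|$.
\end{enumerate}
A beam with its apex on $\sigma$ describes an endpoint of $\sigma$ or a point where $g$ is not differentiable. The map $u\mapsto x(u)$ is continuous and monotone. We call the closure of its image the \defn{core}. The function $g$ is strictly convex on the core, and outside the core it increases at unit rate away from it.

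Lists can be \defn{joined}. Suppose $g$ is convex on the union of two segments that share an endpoint $c$, and that we have a list for each. Keep from each list the directions with $x(u)\ne c$. By convexity these two sets of directions are disjoint. Fill the gap between them, if any, with one beam of apex $c$.

\paragraph*{Blocks.}
Consider a function $\omega+d(x,\cdot)$ on a segment $I$ of a chord. The shortest paths from $x$ to the ends of $I$ form a funnel. Each funnel vertex $v$ is the apex of one beam, with weight $\omega+d(x,v)$, bounded by the extensions of the funnel edges at $v$. If the paths arrive from the left of the chord, we reflect these beams in its line. We add beams at the ends of $I$ for the remaining directions. If the funnel is degenerate, the list is a single beam at the point of $I$ nearest to $x$.

A \defn{block} is either a single beam, or an isometric image of the beams of one side of a funnel, restricted to an arc of directions. By (G3), a block can be stored in $O(1)$ words, and each of its $O(n)$ beams can be retrieved in $O(\log n)$ time. So $\omega+d(x,\cdot)$ has a list of $O(1)$ blocks. Binary search for the apex of the funnel finds this list in $O(\log^2n)$ time.

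\paragraph*{Trees.}
We store a list as an AVL tree whose leaves are blocks. Each node carries an isometry that applies to its whole subtree; an isometry that reverses orientation also reverses the order of the subtree. Each node also stores its first and last beam. Updates copy the nodes that they change, so old lists remain available and share subtrees with new ones~\cite{DSST}. For lists of at most $B$ blocks, reflection takes $O(1)$ time, concatenation takes $O(\log B)$ time, and extracting an arc of directions takes $O(\log B+\log^2n)$ time. This way of copying long substrings is due to Rytter~\cite{Ryt}. Schreiber and Sharir~\cite{SS} store shortest-path wavefronts in persistent trees with isometries at the nodes.

\begin{lemma}\label{lem:search}
Given a list of at most $B$ blocks for $g$, and a point $y\in P$, we can find a minimizer of $g(x)+d(x,y)$ over $\sigma$ in $O(\log(nB)\log n)$ time.
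\end{lemma}
\begin{proof}
By the triangle inequality it suffices to minimize over the core. For a direction $u$, the list gives $x(u)$ and a supporting slope of $g$ there. The first edge of $\pi(x(u),y)$ gives a supporting slope of $d(\cdot,y)$. The sign of their sum tells us on which side of $x(u)$ to continue. Descend the tree with this test, and then search within a block. This leaves a segment on which $g(x)=\omega+|zx|$. A similar search in the funnel from $y$ leaves a segment on which also $d(x,y)=|xv|+d(v,y)$ for a fixed $v$. Finally, $|zx|+|xv|$ is minimized on a segment in constant time.
\end{proof}

A \defn{copy} is the part of a list that belongs to an arc of directions, either unchanged or reflected in the line of the current chord.

\begin{lemma}\label{lem:transfer}
Let $g$ be given on $\sigma\subseteq h_i$ by a list of at most $B$ blocks, and let $I$ be a fragment of $h_j$ with predecessor $i$. Then the convex 1-Lipschitz function
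\[
G(y)=\min_{x\in\sigma}\big(g(x)+d(x,y)\big),\qquad y\in I,
\]
has a list that consists of $O(1)$ new blocks and at most one copy from the list for $g$. It can be built in $O(\log(nB)\log n)$ time.
\end{lemma}
\begin{proof}
Convexity follows from (G2). If $i=0$ we build the list of a funnel, so let $i\ge1$. Replace $\sigma$ by the core, which does not change $G$. By strict convexity, every $y\in\overline H_i$ now has a unique minimizer, which we call its \emph{source}. All points of the shortest path from the source to $y$ have that same source.

Let $x=x(u)$ be interior to $\sigma$. The \emph{ray} of $u$ is the segment from $x$ in direction $u$ to the first point of $\partial P$. For $y$ on the ray and any $x'\in\sigma$,
\[
g(x')+d(x',y)\ \ge\ g(x)+\langle u,x'-x\rangle+\langle u,y-x'\rangle\ =\ g(x)+|xy| .
\]
So every point of the ray has source $x$. The ray divides $\overline H_i$ into two geodesically convex parts. A point with a source $x'\ne x$ lies strictly on the same side of the ray as $x'$, because its path from $x'$ cannot meet the ray.

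Use Lemma~\ref{lem:search} to find the sources $x_0,x_1$ of the endpoints $y_0,y_1$ of $I$. Every point of $I$ has its source in the segment $x_0x_1$, since otherwise some ray would separate it from both $y_0$ and $y_1$. If $x_0=x_1$, then $G=g(x_0)+d(x_0,\cdot)$ and we are done.

Otherwise, let $\Theta$ be the open arc of directions $u$ with $x(u)$ strictly between $x_0$ and $x_1$. Each of their rays separates $y_0$ from $y_1$. So all of them cross $I$, in the same sense, and the crossings fill an interval $J$. A point of $I$ between $y_0$ and $J$ lies on the $x_0$ side of all these rays, so its source is $x_0$. Similarly, a point between $J$ and $y_1$ has source $x_1$. On these two outer parts, $G$ has the list of a funnel.

At the crossing $y$ of the ray of $u$, we have $G(y)=\omega+|zy|$, where $z$ and $\omega$ belong to the beam that contains $u$. So the beams of $g$ over $\Theta$ describe $G$ on $J$. They are unchanged if the rays cross $h_j$ from right to left, and are reflected in the line of $h_j$ otherwise. Extract this copy, add beams at the ends of $J$, and join the three lists.
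\end{proof}

\subsubsection{Sweeping the Chords}

For $j=1,\dots,k$ we compute a list for a function $\hat g_j$ with the following invariant.

\begin{quote}
The function $\hat g_j$ is convex and 1-Lipschitz on a segment of $h_j$ that contains $\lambda_jq_j$. It satisfies $\hat g_j\ge g_j$, with equality on $\lambda_jq_j$.
\end{quote}

We put $\hat g_0=g_0$. To compute $\hat g_j$, take the fragments $I$ of $h_j$ in order, starting at $q_j$, and do the following for each.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $i$ be the predecessor of $I$. Apply Lemma~\ref{lem:transfer} to $\hat g_i$ to obtain $G$ on $I$.
\item If $I$ is not the first fragment, and $G$ differs at the front end of $I$ from the function built so far, discard $G$ and stop.
\item Join $G$ to the function built so far.
\item Test whether the back end of $I$ is dead, using the derivative of $G$ in place of that of $g_j$. If it is, stop.
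\end{enumerate}

\begin{lemma}\label{lem:sweep}
The sweep maintains the invariant. The number of fragments that it examines on $h_j$ exceeds the number of relevant junctions on $h_j$ by at most two.
\end{lemma}
\begin{proof}
The invariant for $i$ and~\eqref{eq:rec} give $G\ge g_j$. Suppose the front end of $I$ is strictly ahead of $\lambda_j$. By Lemma~\ref{lem:live} and continuity, $G=g_j$ on the live part of $I$. So Step 2 does not stop, and if all of $I$ is live then Step 4 does not stop either. Thus the sweep covers $\lambda_jq_j$ and is correct there.

Now let $I$ be the first fragment whose back end $y$ is dead, if there is one. Then $\lambda_j\in I$. If Step 2 stops, we are done. Otherwise $G=g_j$ at $\lambda_j$ and at the front end of $I$. The joined function is convex at that front end, because it is at least $g_j$ and touches $g_j$ there. Let $l$ be a witness for all points behind $\lambda_j$. The derivative of $G$ at $y$ in direction $e_j$ is at most
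\[
\frac{G(\lambda_j)-G(y)}{|y\lambda_j|}\ \le\ \frac{g_j(\lambda_j)-g_j(y)}{|y\lambda_j|}\ <\ \cos\alpha_{jl}.
\]
Since $y\notin H_l$, Step 4 stops. Hence every examined fragment, except possibly the first and the last, has a relevant junction as its front end.
\end{proof}

We must generate the fragments without looking at all the crossings. Build a balanced tree on the indices $1,\dots,k$. At each node store the intersection of the half-planes to the right of the chords in its subtree. This takes $O(k\log k)$ time. For a fixed $j$, the comparisons in Observation~\ref{obs:cross} divide the other indices into $O(1)$ ranges. Within one range, either all the half-polygons contain $h_j$, or all miss its relative interior, or all their chords cross $h_j$. In the last case they agree on $h_j$ with their half-planes, so the part of $h_j$ that is common to the half-polygons of a node is found in $O(\log k)$ time.

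Searching this tree gives each of the following in $O(\log^2k)$ time: the predecessor $i$ of the points just behind a junction; the fragment with that predecessor; and the least $l$ with $j\to l$ and $y\notin H_l$. Step 4 needs to test only this $l$, because $\alpha_{jl}$ increases with $l$.

After the sweeps we recover the points $y_j$, working backward from $y=t$. Given a live point $y\in h_j$, find $i=\pred(y)$ by scanning the indices downward, and visit $H_{i+1},\dots,H_{j-1}$ at $y$. If $i\ge1$, use Lemma~\ref{lem:search} to find a minimizer $x$ of $\hat g_i(x)+d(x,y)$. By the invariant and Lemma~\ref{lem:live}, $x$ is also a minimizer in~\eqref{eq:rec}, and it is live. Put $y_i=x$ and continue from $x$.

Let $B$ bound the number of blocks in every list. By Lemmas~\ref{lem:count}, \ref{lem:transfer} and~\ref{lem:sweep}, the oracle runs in time
\begin{equation}\label{eq:time}
O\Big(n+k\,\log\frac{\pi}{\alpha}\;\log(n+k)\;\log\big((n+k)B\big)\Big).
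\end{equation}

\subsubsection{Bounding the Lengths of the Lists}

A \defn{seam} is a direction that separates two consecutive blocks in the list for some $\hat g_j$. A seam in the interior of a copy is inherited from a seam of an earlier list. All other seams are \defn{original}. Each fragment creates $O(1)$ original seams, so there are $O(k^2)$ in all. Every seam descends from an original one through a sequence of reflections in chord directions.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}(a)]
As in the theory of rational billiards~\cite{ZK}, these reflections generate a group of order at most $2N$ acting on directions. Hence $B=O(k^2N)$. We can take $\alpha=1/N$ in~\eqref{eq:time}.
\end{proof}

For integer directions the group is usually infinite, but its short words are well separated.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}(b)]
Two non-parallel integer vectors have a cross product of absolute value at least $1$, so we can take $\alpha=1/(8M^2)$.

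Regard directions as unit complex numbers. Reflection in the direction of a Gaussian integer $\gamma$ is the map $u\mapsto(\gamma/\bar\gamma)\bar u$. A composition of at most $r$ of our reflections therefore has the form $u\mapsto(\gamma/\bar\gamma)u$ or $u\mapsto(\gamma/\bar\gamma)\bar u$, where $\gamma$ is a Gaussian integer with $0<|\gamma|\le(3M)^r$. Two distinct multipliers differ by
\[
\left|\frac{\gamma_1}{\bar\gamma_1}-\frac{\gamma_2}{\bar\gamma_2}\right|=\frac{|\gamma_1\bar\gamma_2-\gamma_2\bar\gamma_1|}{|\gamma_1|\,|\gamma_2|}\ \ge\ (3M)^{-2r}.
\]
Put $\delta=\frac12(3M)^{-2r}$. An arc of length $\delta$ then contains at most two images of any fixed direction under such compositions.

Divide the chords into batches of $r$ consecutive indices. Let $b_\ell$ be the largest number of seams in an arc of length $\delta$, over all lists in the first $\ell$ batches, with $b_0=0$. Consider such an arc in a list of batch $\ell+1$. Call a seam \emph{young} if it descends from an original seam of this batch. A young seam has undergone at most $r$ reflections, so the arc contains $O(k^2)$ young seams.

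These cut the arc into $O(k^2)$ open subarcs. A subarc contains no original seam of its list, so it lies within one new block or within one copy. In the second case, pass to its preimage in the earlier list. If that list belongs to the current batch, the preimage again has no young seam, and we repeat. Thus each subarc either has no seams, or is an isometric image, seams included, of an arc in a list of an earlier batch. We obtain
\[
b_{\ell+1}\le Ck^2(b_\ell+1)
\]
for a constant $C$. Hence $B=O(\delta^{-1})\cdot(2Ck^2)^{\lceil k/r\rceil}$. With $r=\lceil\sqrt k\,\rceil$ this gives $\log B=O(\sqrt k\log(2kM))$, and~\eqref{eq:time} gives the stated bound.
\end{proof}

\subsection{Finding a Floating Tour}\label{sec:floating}

We now prove Theorem~\ref{thm:tour}(a). Put $\Lambda=\log((n+k)M/\varepsilon)$, and assume $M\ge2$.

\subsubsection{Rounding the Chord Directions}

The endpoints of the chords are rational points with denominators $O(M^2)$. So the following quantities are all at least $M^{-O(1)}$: the distance between two distinct points that are vertices or chord endpoints; the distance from a chord to an edge that it does not meet; and the angle between the lines of a chord and an edge that are not parallel.

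At $q_j$, the chord $h_j$ divides the interior angle of $P$ into two angles, at least one of which is less than $\pi$. Slide $q_j$ along the edge on that side, keeping $p_j$ fixed, until the direction of the chord is a multiple of $\pi/N$. Let $N$ be at least a sufficiently large power of $M$. By the separation bounds, $q_j$ stays on its edge, it moves by at most $\eta=M^{O(1)}/N$, and the moving segment remains a chord. The cyclic order of the points $q_j$ does not change. So the new half-polygons $H'_j$ form a sorted family.

The sets $H_j$ and $H'_j$ differ by a thin triangle, and each point of one is within geodesic distance $\eta$ of the other. Moving $k$ visiting points from one family to the other changes the length by at most $2k\eta$. Choose $N$ to be a power of two with $\log N=O(\Lambda)$ and $4k\eta\le\varepsilon/2$. Each new direction is found by $O(\log N)$ angle bisections. By Lemma~\ref{lem:order}, it now suffices to find visiting points for $H'_1,\dots,H'_k$, in this cyclic order, whose length is within $\varepsilon/2$ of the best possible.

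\subsubsection{Finding a Starting Point}

Let $F(s)$ be the length returned by the path oracle for the rounded family with $t=s$. The minimum $F^*$ of $F$ over $P$ is the length that we seek. The function $F$ is 2-Lipschitz, and it is geodesically convex by (G2). By Lemma~\ref{lem:oracle}(a), one evaluation takes $O(n+k\Lambda^3)$ time. We minimize $F$ by the kind of divide and conquer used for geodesic centers~\cite{PSR,LN}, adapted to use only approximate minima.

Ternary search minimizes $F$ on a segment, up to an error of $2^{-O(\Lambda)}$ of our choice, with $O(\Lambda)$ evaluations. It tolerates inexact values: if each value is known within $\xi$, then by convexity one step raises the minimum over the remaining interval by at most $2\xi$. On a trapezoid, the minimum of $F$ over a cross-section parallel to the bases is a convex function of the position of the cross-section. For the trapezoids below, its Lipschitz constant is $M^{O(1)}$. So two nested searches minimize $F$ on such a trapezoid within $\varepsilon/2$, using $O(\Lambda^2)$ evaluations.

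The linear function $(a,b)\mapsto a+(2M+1)b$ takes distinct integer values at the vertices of $P$. Through each vertex draw the maximal segment in $P$ on which this function is constant. These segments divide $P$ into $O(n)$ trapezoids, some of which may be triangles. The two bases of a trapezoid are at distance at least $1/(4M)$. The trapezoids are the edges of a tree of maximum degree three, whose nodes are the drawn segments. The geodesic diameter of $P$ is at most $3nM$. Put $\rho=1/(12nM^2)$.

We maintain a connected set of trapezoids, initially all of them. Choose a trapezoid that has a constant fraction of the set beyond each of its bases. Minimize $F$ on both bases, with error at most $\xi=\rho\varepsilon/4$. Number the bases so that the value found on base 1 is the larger, and discard everything beyond base 1. After $O(\log n)$ rounds, $O(1)$ trapezoids remain, and we minimize $F$ on each of them. We return the best point evaluated at any time.

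\begin{lemma}
The returned point $s$ satisfies $F(s)\le F^*+\varepsilon/2$.
\end{lemma}
\begin{proof}
Let $s^*$ minimize $F$. If it is never discarded, the final searches give the result. Otherwise consider the round that discards it. Let $\mu_1,\mu_2$ be the true minima on the two bases, so that $\mu_2-\mu_1\le\xi$. The shortest path from the minimizer on base 2 to $s^*$ meets base 1 after a fraction $\tau\ge\rho$ of its length. By convexity, $\mu_1\le(1-\tau)\mu_2+\tau F^*$. Hence $\mu_2-F^*\le\xi/\rho=\varepsilon/4$. The point found on base 2 in this round has value at most $\mu_2+\xi\le F^*+\varepsilon/2$.
\end{proof}

The search makes $O(\Lambda^2)$ oracle calls and takes $O((n+k)\Lambda^5)$ time. We move the visiting points for $s$ into the original half-polygons and output the boundary of their geodesic convex hull. This completes the proofs of Theorems~\ref{thm:tour} and~\ref{thm:watchman}.

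\section{Conclusions}

In a simple polygon with polynomially bounded integer coordinates, a shortest watchman route can be found to any inverse-polynomial precision in $O(n\log^5n)$ time. This is within a polylogarithmic factor of the time needed to read the input. An exactly shortest anchored route can be found in $O(n^{3/2}\log^3n)$ time. Several questions remain.

Can the exact anchored route be found in near-linear time? The factor $\sqrt n$ comes only from our bound on the height of the trees, and we do not know whether that bound is tight.

Can the exact floating route be found in subquadratic time? Our search approximates the starting point but does not identify it.

Finally, can the dependence on $M$ be removed, and can the near-linear bound be achieved in bit operations? Our oracle compares exact real numbers, so a version with bounded precision would need approximate forms of Lemmas~\ref{lem:live} and~\ref{lem:count}.

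\end{document}
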